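\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\ex}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\title{Tail asymptotics in the divisor and circle problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We obtain asymptotic formulas for both tails of the limiting distributions of the error terms in the Dirichlet divisor problem and the Gauss circle problem. In the divisor problem the logarithm of each tail is asymptotic to $-\kappa V^4(\log V)^{-3(2^{4/3}-1)}$, and we identify the two constants $\kappa$. Work of Lau and of Lamzouri had determined such logarithms up to a bounded factor. We also show that the formulas give the frequency of large values on $[X,2X]$, with small relative error, down to a negative power of $\log X$. The results apply equally to sums of Fourier coefficients of holomorphic cusp forms, where the Sato--Tate law produces a new logarithmic exponent.
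\end{abstract}

\maketitle

\section{Introduction}

In this paper we determine how often some classical error terms are much larger than their typical size. We first isolate three properties that these error terms share, describe the random series that models them, and state our results in that generality. The properties are verified for our examples in the next section.

The error terms $E(x)$ that we have in mind are
\begin{itemize}
\item $\Delta(x)=\sum_{n\leq x}d(n)-x\log x-(2\gamma-1)x$, where $d$ is the divisor function;
\item $P(x)=\sum_{1\leq n\leq x}r(n)-\pi x$, where $r(n)$ counts representations as a sum of two squares;
\item the normalized sum of the first $\lfloor x\rfloor$ Fourier coefficients of a Hecke eigencuspform.
\end{itemize}
Each is usually of size $x^{1/4}$, and so we study
\[
\Phi_X^{\pm}(V):=\frac1X\operatorname{meas}\big\{x\in[X,2X]:\ \pm E(x)>Vx^{1/4}\big\}.
\]

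Heath-Brown \cite{HB} proved that for $\Delta$ and $P$ this tends to a limit $\Phi^\pm(V)$ as $X\to\infty$. The rate of decay of the limit has been narrowed down in stages. Bleher, Cheng, Dyson and Lebowitz \cite{BCDL} found that in the circle problem it is $\exp(-V^{4+o(1)})$. For the divisor problem Lau \cite{Lau} showed that
\begin{equation}\label{Lau}
-\log\Phi^\pm(V)\asymp V^4(\log V)^{-3(2^{4/3}-1)},
\end{equation}
and Montgomery obtained similar bounds in unpublished work. Lamzouri \cite{La1} established bounds of this shape for $\Phi^\pm_X(V)$ itself, in both problems, for $V$ up to $(\log_2X)^{1/4+o(1)}$. (We write $\log_k$ for the $k$-fold iterated logarithm.) These results leave open whether the two sides of \eqref{Lau} have a limiting ratio and, if so, what it is. We answer both questions, and then give an asymptotic formula for the tail itself.

\subsection{Three hypotheses}
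Let $a(n)$ be a real multiplicative function and $E(x)$ a real measurable function. We assume the following throughout, and all implied constants may depend on these data.
\medskip

\noindent\textbf{Local Hypothesis.} \emph{We have $|a(n)|\leq d(n)$ for all $n$, and $|a(p^{2k+1})|\leq(k+1)|a(p)|$ for all primes $p$ and $k\geq0$.}
\medskip

\noindent\textbf{Equidistribution Hypothesis.} \emph{There is a probability measure $\mu$ on $[-2,2]$, not concentrated at $0$, such that uniformly for intervals $I$
\[
\#\{p\leq x: a(p)\in I\}=\big(\mu(I)+O((\log x)^{-1/3})\big)\pi(x).
\]
Moreover either $a(p)\geq0$ for all $p$ (the positive case), or $\mu$ is even (the symmetric case).}
\medskip

\noindent\textbf{Vorono\"{\i} Hypothesis.} \emph{There are real constants $c,\nu\neq0$ such that for $X\leq x\leq2X$}
\[
E(x)=c\,x^{1/4}\sum_{n\leq X}\frac{a(n)}{n^{3/4}}\cos\big(\nu\sqrt{nx}-\tfrac\pi4\big)+O_\epsilon(X^\epsilon).
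\]

\subsection{The random model}
Let $\cP$ be the set of primes with $a(p)\neq0$, and $\Q$ the set of squarefree integers composed of such primes. For $S\subseteq\cP$ let $b_S$ be the multiplicative function with
\[
b_S(p^k)=\begin{cases}a(p^{2k+1})/a(p)&\text{if }p\in S,\\ a(p^{2k})&\text{if }p\notin S,\end{cases}
\]
so that $|b_S(m)|\leq d(m^2)$. Put
\[
g_S(\theta):=\sum_{m\geq1}\frac{b_S(m)}{m^{3/2}}\cos\big(m\theta-\tfrac\pi4\big),\qquad
\psi_S(u):=\log\frac1{2\pi}\int_0^{2\pi}e^{ug_S(\theta)}d\theta .
\]
We identify $q\in\Q$ with its set of prime factors. Then $a(qm^2)=a(q)b_q(m)$, whereas $a(qm^2)=0$ for squarefree $q\notin\Q$. Writing $n=qm^2$ in the Vorono\"{\i} formula and replacing the angles $\nu\sqrt{qx}$ by independent uniform angles $\theta_q$, we arrive at Heath-Brown's model
\begin{equation}\label{Model}
\F:=\sum_{q\in\Q}w_q\,g_q(\theta_q),\qquad w_q:=c\,a(q)q^{-3/4}.
\end{equation}
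The summands have mean zero and $\sum w_q^2<\infty$, so the series converges almost surely and in mean square. We define
\[
\Phi^\pm(V):=\pr(\pm\F>V),\qquad K(s):=\log\ex\,e^{s\F}.
\]
We shall see that $\F$ has a bounded continuous density $f$, and that it is the limiting distribution of $E(x)/x^{1/4}$.

The tails of $\F$ depend on the following invariants. First let
\[
\tau:=\int|t|^{4/3}d\mu(t),\quad\beta:=\tau-1,\quad H:=\prod_p\Big(1+\frac{|a(p)|^{4/3}}p\Big)\Big(1-\frac1p\Big)^{\tau}.
\]
Next let $\cS$ be the random subset of $\cP$ which contains each $p$ independently with probability $|a(p)|^{4/3}/(p+|a(p)|^{4/3})$. Let $\varepsilon=\sgn c$ in the positive case, and let $\varepsilon$ be a fair random sign, independent of $\cS$, in the symmetric case. We set
\begin{equation}\label{Kappa}
J^\pm:=\ex\int_0^\infty\frac{\psi_\cS(\pm\varepsilon u)}{u^{7/3}}\,du,\qquad
\kappa^\pm:=\frac1{4c^4}\bigg(\frac{9\,\Gamma(\tau)}{4^{\tau+1}HJ^\pm}\bigg)^3.
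\end{equation}
Lemmas \ref{Primes} and \ref{Single} show that $H$ and $J^\pm$ are finite and positive.

\subsection{The tails}
Our first result supplies the constant in \eqref{Lau}.

\begin{thm}\label{Constant}
As $V\to\infty$ we have
\[
\Phi^\pm(V)=\exp\Big(-\big(\kappa^\pm+o(1)\big)V^4(\log V)^{-3\beta}\Big),
\]
and the same estimate holds for $f(\pm V)$. Here $\beta=2^{4/3}-1$ for $\Delta$, $\beta=2^{1/3}-1$ for $P$, and $\beta=-0.123\ldots$ for cusp forms.
\end{thm}

Although the integers $q$ responsible for a large value are themselves large, the constants $\kappa^\pm$ remember which small primes divide them, through the set $\cS$. Theorem \ref{Constant} will be deduced from an asymptotic formula with small relative error.

\begin{thm}\label{Saddle}
Let $V$ be large, and let $s$ be the unique real solution of $K'(s)=\pm V$. Then
\[
\Phi^\pm(V)=\frac{e^{K(s)-sK'(s)}}{|s|\sqrt{2\pi K''(s)}}\bigg(1+O\Big(\frac{(\log V)^{3\beta/2}}{V^2}\Big)\bigg),
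\]
and the same formula, without the factor $|s|$, holds for $f(\pm V)$.
\end{thm}

Finally we show that the error terms themselves obey this formula. Put
\[
V_X:=(\log_2X)^{1/4}(\log_3X)^{3\beta/4}.
\]

\begin{thm}\label{Finite}
There is a constant $c_0>0$ such that for large $X$, uniformly for $0\leq V\leq c_0V_X$,
\[
\Phi_X^\pm(V)=\Phi^\pm(V)\bigg(1+O\Big(\frac{(V+2)^3}{(\log(V+2))^{3\beta}}\cdot\frac{V_X}{\log_2X}\Big)\bigg),
\]
and the last factor lies between $\frac12$ and $2$. In particular $\Phi_X^\pm(V)\sim\Phi^\pm(V)$ when $V=o(V_X)$, and the estimate of Theorem \ref{Constant} holds for $\Phi_X^\pm(V)$ as $V\to\infty$ with $V\leq c_0V_X$.
\end{thm}

\begin{rem}
At $V=c_0V_X$ the frequency is a negative power of $\log X$. If the estimate of Theorem \ref{Constant} were to persist down to frequency $X^{-1/2}$, then we would expect
\[
\max_{X\leq x\leq2X}\frac{\pm E(x)}{x^{1/4}}\sim\Big(\frac{\log X}{2\kappa^\pm}\Big)^{1/4}\Big(\frac{\log_2X}4\Big)^{3\beta/4}.
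\]
This is only a heuristic. It would make precise the order of magnitude conjectured by Lamzouri, who has proved that $\Delta$ and $-P$ do attain that order \cite{La2}.
\end{rem}

The paper is organized as follows. Section 2 treats the three examples. In section 3 we compare the moments of the Vorono\"{\i} series with those of the model. In section 4 we count the large weights $w_q$, and in section 5 we use this count to evaluate $K(s)$. Theorems \ref{Constant} and \ref{Saddle} are proved in section 6, and Theorem \ref{Finite} in section 7.

Several of our tools are borrowed. We evaluate $K(s)$ by integrating the cumulant generating function of one summand against the density of the weights, as Granville and Soundararajan \cite{GS} did for Euler products and Granville and Lamzouri \cite{GL} did for general weighted sums. The theorems of \cite{GL} do not cover \eqref{Model}, whose weights are too large and whose summands have no limiting law. The counting problem in section 4 is related to one of Balasubramanian and Ramachandra \cite{BR}, and we treat it by Wirsing's method \cite{Wi}. The moment comparison in section 3 follows \cite{HB,La1}, and the change of measure in section 6 is Cram\'er's. In section 7 we use Taylor polynomials of band-limited functions, a device from the theory of limited independence \cite{KNW}, applied here with an exponential weight so as to obtain relative errors.

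\section{Examples of error terms that satisfy the hypotheses}

\subsection*{Example 1: The divisor problem}
Take $a=d$ and $E=\Delta$. The Local Hypothesis is clear, $\mu$ is the point mass at $2$, and $\tau=2^{4/3}$. The Vorono\"{\i} Hypothesis, with $c=1/(\pi\sqrt2)$ and $\nu=4\pi$, is the classical truncated formula \cite[Chapter 3]{Iv}. Here $\varepsilon=1$.

\subsection*{Example 2: The circle problem}
Take $a=r/4$ and $E=P$. We have $a(2^k)=1$, $a(p^k)=k+1$ for $p\equiv1\pmod4$, and $a(p^k)=\one_{2\mid k}$ for $p\equiv3\pmod4$, which gives the Local Hypothesis. By the prime number theorem in progressions the Equidistribution Hypothesis holds with $\mu$ uniform on $\{0,2\}$, so $\tau=2^{1/3}$. For $X\leq x\leq2X$ we have \cite[Chapter 13]{Iv}
\[
P(x)=-\frac{x^{1/4}}\pi\sum_{n\leq X}\frac{r(n)}{n^{3/4}}\cos\big(2\pi\sqrt{nx}+\tfrac\pi4\big)+O_\epsilon(X^\epsilon),
\]
so that $c=-4/\pi$, $\nu=-2\pi$ and $\varepsilon=-1$.

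\subsection*{Example 3: Cusp forms}
Let $\sum_n a(n)n^{(\ell-1)/2}e^{2\pi inz}$ be a Hecke eigencuspform of weight $\ell$ for $\mathrm{SL}_2(\mathbb Z)$ with $a(1)=1$, and take
\[
E(x)=x^{-(\ell-1)/2}\sum_{n\leq x}a(n)n^{(\ell-1)/2}.
\]
By Deligne's theorem $a(p^k)=\sin((k+1)t_p)/\sin t_p$ with $t_p$ real. Hence $|a(n)|\leq d(n)$, and
\[
a(p^{2k+1})=a(p)\,\frac{\sin(2(k+1)t_p)}{\sin 2t_p},
\]
where the last quotient, read as a limit if necessary, is at most $k+1$ in absolute value. The Equidistribution Hypothesis holds for the Sato--Tate measure, even with error $O(\log_2x/\sqrt{\log x})$, by a theorem of Thorner \cite{Th}. The Vorono\"{\i} Hypothesis, with $c=1/(\pi\sqrt2)$ and $\nu=4\pi$, is contained in \cite[Theorem 1.1]{Ju}. We have
\[
\tau=\frac2\pi\int_0^\pi|2\cos t|^{4/3}\sin^2t\,dt=\frac{2^{4/3}\,\Gamma(7/6)}{\sqrt\pi\,\Gamma(8/3)}=0.876\ldots.
\]
This is the symmetric case, so $\kappa^+=\kappa^-$, and both tails are
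\[
\exp\big(-(\kappa^++o(1))V^4(\log V)^{0.37\ldots}\big).
\]

Replacing $(E,c)$ by $(-E,-c)$ preserves the hypotheses and interchanges the two tails. From now on we therefore consider only the sign $+$, and omit it from the notation.

\section{Approximate independence of the frequencies}

Let $\pr_X$ and $\ex_X$ refer to the uniform measure on $[X,2X]$, where $X$ is large. Put
\begin{equation}\label{LN}
L:=2\lfloor\tfrac12\log_2X\rfloor,\qquad N:=e^{30L}\leq(\log X)^{30}.
\end{equation}
Let $F(x)=E(x)/x^{1/4}$ and
\[
F_N(x):=c\sum_{n\leq N}\frac{a(n)}{n^{3/4}}\cos\big(\nu\sqrt{nx}-\tfrac\pi4\big),\qquad
\F_N:=c\sum_{\substack{qm^2\leq N\\ q\in\Q}}\frac{a(qm^2)}{(qm^2)^{3/4}}\cos\big(m\theta_q-\tfrac\pi4\big).
\]

\begin{lem}\label{Moments}
We have $\ex_X|F-F_N|^2\ll N^{-1/3}$ and $\ex|\F-\F_N|^2\ll N^{-1/3}$. Moreover, uniformly for integers $0\leq k\leq L$,
\[
\ex_X\big(F_N^k\big)=\ex\big(\F_N^k\big)+O(X^{-1/3}).
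\]
\end{lem}

\begin{proof}
Substituting $x=t^2$ and integrating by parts gives
\begin{equation}\label{Osc}
\ex_X\,e^{i\alpha\sqrt x}\ll\frac1{|\alpha|\sqrt X}\qquad(\alpha\neq0).
\end{equation}
By the Vorono\"{\i} Hypothesis and \eqref{Osc},
\[
\ex_X|F-F_N|^2\ll X^{-1/2+\epsilon}+\sum_{n>N}\frac{d(n)^2}{n^{3/2}}+\frac1{\sqrt X}\sum_{m<n\leq X}\frac{d(m)d(n)}{(mn)^{3/4}(\sqrt n-\sqrt m)}.
\]
The last sum is $O(X^\epsilon)$, since $\sqrt n-\sqrt m\geq(n-m)/(2\sqrt n)$. This proves the first bound, and the second follows by orthogonality.

Now write each cosine as the mean of two exponentials and expand $F_N^k$. We obtain terms $e^{i\nu\alpha\sqrt x}$ with $\alpha=\sum_{j\leq k}\pm\sqrt{n_j}$ and $n_j=q_jm_j^2\leq N$. The absolute values of their coefficients add up to at most $N^{O(L)}=X^{o(1)}$. Expanding $\F_N^k$ gives the same coefficients, attached to $\exp(i\sum_j\pm m_j\theta_{q_j})$.

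The square roots of the squarefree integers are linearly independent over $\mathbb Q$. So this last exponential has expectation $1$ if $\alpha=0$, and $0$ otherwise. If $\alpha\neq0$, then $\alpha$ is an algebraic integer with at most $2^k$ conjugates, each of size at most $k\sqrt N$. Since its norm is a non-zero integer and $2^L\leq(\log X)^{0.7}$, we get
\[
|\alpha|\geq(L\sqrt N)^{-2^L}=X^{-o(1)}.
\]
By \eqref{Osc} the terms with $\alpha\neq0$ contribute $O(X^{-1/2+o(1)})$ to $\ex_X(F_N^k)$.
\end{proof}

\section{Estimates for the weights $w_q$}

For $q\in\Q$ put $\tilde q:=q\,|a(q)|^{-4/3}$, so that $|w_q|=|c|\,\tilde q^{\,-3/4}$. The map $q\mapsto\tilde q$ is multiplicative, and we regard the numbers $\tilde p\geq2^{-4/3}p$ as a system of generalized primes.

\begin{lem}\label{Primes}
As $y\to\infty$ we have $\sum_{\tilde p\leq y}\log\tilde p\sim\tau y$, and in the symmetric case $\sum_{\tilde p\leq y}\sgn a(p)\log\tilde p=o(y)$. The product $H$ converges to a positive number, and
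\begin{equation}\label{Euler}
\prod_{p\in\cP}\big(1+\tilde p^{\,-1-\delta}\big)\sim H\delta^{-\tau}\qquad(\delta\to0^+).
\end{equation}
\end{lem}

\begin{proof}
The condition $\tilde p\leq y$ means that $p\leq y|a(p)|^{4/3}$. Divide $(0,2]$ into finitely many short intervals $I$. By the Equidistribution Hypothesis, the number of such $p$ with $a(p)\in I$, divided by $y/\log y$, lies between $\mu(I)\inf_It^{4/3}+o(1)$ and $\mu(I)\sup_It^{4/3}+o(1)$. Refining the partition, and arguing similarly on $[-2,0)$, we find that
\[
\#\{p:\tilde p\leq y,\ \pm a(p)>0\}=\Big(\int_{\pm t>0}|t|^{4/3}d\mu(t)+o(1)\Big)\frac y{\log y}.
\]
The first two claims follow by partial summation.

Integrating the hypothesis over the level sets of $|t|^{4/3}$ gives
\[
\sum_{p\leq x}\big(|a(p)|^{4/3}-\tau\big)\ll x(\log x)^{-4/3}.
\]
Hence $\sum_p(|a(p)|^{4/3}-\tau)/p$ converges, and so does $H$. For $0\leq\delta\leq1$ we have $|a(p)|^{4(1+\delta)/3}=|a(p)|^{4/3}+O(\delta)$, and $\delta\sum_pp^{-1-\delta}\to0$ as $\delta\to0^+$. By Abel's theorem for Dirichlet series, together with dominated convergence for the terms of size $O(p^{-2})$, the product in \eqref{Euler} divided by $\zeta(1+\delta)^\tau$ tends to $H$.
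\end{proof}

Our next result counts the weights according to their signs and the small prime factors of $q$. We write $\sgn w_q\in\{\pm1\}$, and $q_z$ for the set of primes $p\leq z$ dividing $q$.

\begin{lem}\label{Count}
Fix $z\geq3$, a set $S\subseteq\cP\cap[1,z]$ and a sign $\xi$. As $y\to\infty$, the number of $q\in\Q$ with $\tilde q\leq y$, $q_z=S$ and $\sgn w_q=\xi$ is
\[
\Big(\pr\big(\cS\cap[1,z]=S,\ \varepsilon=\xi\big)+o(1)\Big)\frac H{\Gamma(\tau)}\,y(\log y)^\beta.
\]
\end{lem}

\begin{proof}
In this proof $r$ and $m$ run over the elements of $\Q$ free of primes $\leq z$, and $p>z$. Then $\tilde p>1$ and $\tilde r\geq1$. Put
\[
\A(y)=\sum_{\tilde r\leq y}1,\qquad M(y)=\sum_{\tilde r\leq y}\frac1{\tilde r},\qquad H_z=H\prod_{\substack{p'\in\cP\\ p'\leq z}}\Big(1+\frac1{\tilde p'}\Big)^{-1}.
\]
By \eqref{Euler} we have $\sum_r\tilde r^{\,-1-\delta}\sim H_z\delta^{-\tau}$. Karamata's Tauberian theorem \cite[Chapter II.7]{Te} then gives
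\begin{equation}\label{Karamata}
M(y)\sim\frac{H_z}{\Gamma(\tau+1)}(\log y)^\tau.
\end{equation}

Let $\chi(r)$ be identically $1$ or, in the symmetric case, possibly $\sgn a(r)$. Let $\A_\chi(y)=\sum_{\tilde r\leq y}\chi(r)$. Evaluating $\sum_{\tilde r\leq y}\chi(r)\log\tilde r$ in two ways, we have
\begin{equation}\label{Cheb}
\A_\chi(y)\log y-\int_1^y\A_\chi(t)\frac{dt}t=\sum_{\tilde m\leq y}\chi(m)\sum_{\substack{\tilde p\leq y/\tilde m\\ p\nmid m}}\chi(p)\log\tilde p.
\end{equation}
Take $\chi=1$. The right side is $O(yM(y))$ by Lemma \ref{Primes}, and so is the integral, because $\A(t)\leq tM(t)$. Thus $\A(y)\ll y(\log2y)^{\tau-1}$ for $y\geq1$.

It follows that, for either choice of $\chi$, the integral in \eqref{Cheb} is $o(yM(y))$. Also, dropping the condition $p\nmid m$ changes the right side by at most
\[
\sum_p\A(y/\tilde p^{\,2})\log\tilde p\ll y\big(1+(\log y)^{\tau-1}\big)=o(yM(y)).
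\]
For each fixed $D>1$, the terms with $\tilde m>y/D$ contribute $O(y(M(y)-M(y/D)))$, which is $o(yM(y))$ by \eqref{Karamata}. Applying Lemma \ref{Primes} to the other terms and letting $D\to\infty$, we see that the right side of \eqref{Cheb} is $(\tau+o(1))yM(y)$ if $\chi=1$, and $o(yM(y))$ if $\chi=\sgn a$. Therefore
\[
\A(y)\sim\frac{H_z}{\Gamma(\tau)}y(\log y)^\beta,
\]
and in the symmetric case each sign of $a(r)$ accounts for half of this asymptotically.

Finally, the $q$ with $q_z=S$ are the products $hr$, where $h$ is the product of the primes in $S$. We apply the above with $y/\tilde h$ in place of $y$, and note that $H_z/(H\tilde h)=\pr(\cS\cap[1,z]=S)$.
\end{proof}

Summing over $S$ and $\xi$ gives $\#\{q:\tilde q\leq y\}\sim Hy(\log y)^\beta/\Gamma(\tau)$. By partial summation, for $y\geq2$,
\begin{equation}\label{Partial}
\sum_{\tilde q\leq y}\tilde q^{\,-3/4}\ll y^{1/4}(\log y)^\beta,\qquad\sum_{\tilde q>y}\tilde q^{\,-3/2}\asymp y^{-1/2}(\log y)^\beta.
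\end{equation}
Define $\B(u):=u^{4/3}(\log u)^\beta$, which is increasing for $u\geq3$ because $\beta>-1$. Taking $y=(|c|u)^{4/3}$ in \eqref{Partial}, we deduce that for $u\geq3$
\begin{equation}\label{Weights}
\sum_{q}\min\big(u|w_q|,u^2w_q^2\big)\ll\B(u),\qquad\sum_{u|w_q|\leq1}u^2w_q^2\gg\B(u).
\end{equation}
(For bounded $u$ both estimates are trivial.)

\section{Estimates for the cumulant generating function of $\F$}

We begin with a single summand. Let $G=\sum_md(m^2)m^{-3/2}$, so that $|g_S|\leq G$. We write $\langle\,\cdot\,\rangle_u$ for the mean with respect to the probability measure $e^{ug_S(\theta)-\psi_S(u)}d\theta/2\pi$. Under this measure $g_S$ has mean $\psi_S'(u)$ and variance $\psi_S''(u)$.

\begin{lem}\label{Single}
The following hold uniformly for $S\subseteq\cP$ and real $u$.
\begin{enumerate}
\item[(a)] We have $0\leq\psi_S(u)\ll\min(|u|,u^2)$, and the same is true if $g_S$ is replaced by any of its partial sums.
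\item[(b)] For $k=2,3$ we have $|u|^k\big\langle|g_S-\psi_S'(u)|^k\big\rangle_u\ll\min(|u|,u^2)$.
\item[(c)] If $|u|\leq1$, then $\psi_S''(u)\gg1$, and $|\langle e^{ivg_S}\rangle_u|\leq e^{-c_1v^2}$ for $|v|\leq1/(2G)$, where $c_1>0$ is a constant.
\item[(d)] If $S$ and $S'$ agree on $[1,z]$, then $|\psi_S(u)-\psi_{S'}(u)|\leq\delta(z)|u|$, where $\delta(z)\to0$ as $z\to\infty$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (a) holds for any function of mean zero that is bounded by $G$. Part (d) holds with $\delta(z)=2\sum_{m>z}d(m^2)m^{-3/2}$, since $b_S(m)=b_{S'}(m)$ for $m\leq z$.

Part (b) is trivial for $|u|\leq1$. Suppose that $u>1$; the case $u<-1$ follows by considering $-g_S$. We have
\[
|g_S(\theta+h)-g_S(\theta)|\leq\sum_m\frac{d(m^2)}{m^{3/2}}\min(2,m|h|)\ll|h|^{1/3}.
\]
So if $g^*=\max g_S$, then $g_S\geq g^*-1/u$ on an arc of length $\gg u^{-3}$, and $e^{\psi_S(u)}\gg u^{-3}e^{ug^*}$. Hence the event $u(g^*-g_S)>t$ has probability $O(u^3e^{-t})$ under our measure, and
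\[
u^k\big\langle(g^*-g_S)^k\big\rangle_u\ll(\log2u)^k\ll u.
\]
The central moment is at most $2^k\langle(g^*-g_S)^k\rangle_u$, which gives (b).

For (c), let $g,g'$ be independent copies of $g_S$ under our measure. The density of the measure is at least $e^{-2G}$, and $g_S$ has variance at least $\frac12$ for uniform $\theta$ because $b_S(1)=1$. Therefore $2\psi_S''(u)=\ex(g-g')^2\geq e^{-4G}$. Since $\cos x\leq1-x^2/3$ for $|x|\leq1$, we conclude that
\[
|\langle e^{ivg_S}\rangle_u|^2=\ex\cos(v(g-g'))\leq1-e^{-4G}v^2/3.\qedhere
\]
\end{proof}

Parts (a) and (c) show that $0<J<\infty$. By (a), the partial sums of \eqref{Model} have bounded exponential moments of every order, and so by independence
\begin{equation}\label{Ksum}
K(s)=\sum_{q\in\Q}\psi_q(sw_q).
\end{equation}

\begin{pro}\label{Cumulant}
Let $A=(4/3)^\tau|c|^{4/3}HJ/\Gamma(\tau)$. As $s\to\infty$ we have
\[
K(s)\sim As^{4/3}(\log s)^\beta,\qquad K'(s)\sim\tfrac43As^{1/3}(\log s)^\beta.
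\]
\end{pro}

\begin{proof}
Put $Y=(|c|s)^{4/3}$, so that $sw_q=(\tilde q/Y)^{-3/4}\sgn w_q$. Fix $0<\eta<1$ and $z\geq3$, and let $Y$ be large in terms of them. By Lemma \ref{Single}(a) and \eqref{Partial}, the terms of \eqref{Ksum} with $\tilde q\leq\eta Y$ or $\tilde q>Y/\eta$ contribute
\[
\ll\sum_{\tilde q\leq\eta Y}(Y/\tilde q)^{3/4}+\sum_{\tilde q>Y/\eta}(Y/\tilde q)^{3/2}\ll\eta^{1/4}Y(\log Y)^\beta.
\]
There are $O(\eta^{-1}Y(\log Y)^\beta)$ other terms. By Lemma \ref{Single}(d) we may replace $\psi_q$ by $\psi_{q_z}$ in each of them, at a cost of $\eta^{-3/4}\delta(z)$ per term.

Now apply Lemma \ref{Count} with $y=vY$, for each fixed $v>0$. It shows that the points $\tilde q/Y$ with $q_z=S$ and $\sgn w_q=\xi$, given mass $\Gamma(\tau)/(HY(\log Y)^\beta)$ each, converge weakly on $[\eta,1/\eta]$ to $\pr(\cS\cap[1,z]=S,\ \varepsilon=\xi)$ times Lebesgue measure. Hence
\[
\frac{\Gamma(\tau)K(s)}{HY(\log Y)^\beta}=\ex\int_\eta^{1/\eta}\psi_{\cS\cap[1,z]}(\varepsilon v^{-3/4})\,dv+O\big(\eta^{1/4}+\eta^{-7/4}\delta(z)\big)+o(1).
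\]
We let $s\to\infty$, then $z\to\infty$, then $\eta\to0$, using Lemma \ref{Single}(d) and (a) once more. The left side tends to
\[
\ex\int_0^\infty\psi_\cS(\varepsilon v^{-3/4})\,dv=\tfrac43J.
\]
As $\log Y\sim\frac43\log s$, this is the first assertion. Since $K$ is convex,
\[
\frac{K(s)-K(s-\eta s)}{\eta s}\leq K'(s)\leq\frac{K(s+\eta s)-K(s)}{\eta s},
\]
and the second assertion follows on letting $s\to\infty$ and then $\eta\to0$.
\end{proof}

\section{The tails of the random model: Proofs of Theorems \ref{Constant} and \ref{Saddle}}

For $s\geq0$ define a probability measure by $d\pr_s=e^{s\F-K(s)}d\pr$, with expectation $\ex_s$. Under $\pr_s$ the $\theta_q$ remain independent, and $\theta_q$ has the law used to define $\langle\,\cdot\,\rangle_{sw_q}$ with $S=q$. The mean of $\F$ is $K'(s)$ and its variance is
\[
\sigma^2:=K''(s)=\sum_qw_q^2\,\psi_q''(sw_q).
\]
The main step is a local limit theorem for this measure.

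\begin{pro}\label{Local}
For every $s\geq0$, the variable $\F$ has a bounded continuous density $f_s$ under $\pr_s$. For $s\geq3$ we have $s^2\sigma^2\asymp\B(s)$ and, uniformly for real $y$,
\[
f_s(K'(s)+y)=\frac1{\sigma\sqrt{2\pi}}\Big(e^{-y^2/2\sigma^2}+O\big(\B(s)^{-1/2}\big)\Big).
\]
\end{pro}

\begin{proof}
Let $\phi(t)=\ex_se^{it(\F-K'(s))}$ and $u=\max(s,|t|,3)$. We apply Lemma \ref{Single}(c) to the factors of $\phi(t)$ with $|w_q|\leq1/(2Gu)$, and bound the others by $1$. By \eqref{Weights}, with $2Gu$ in place of $u$, this gives
\begin{equation}\label{Decay}
|\phi(t)|\leq\exp\big(-c_2\,t^2u^{-2}\B(u)\big)
\end{equation}
for a constant $c_2>0$. Thus $\phi$ is integrable, which proves the first claim.

Let $s\geq3$, and let $\rho$ be the sum of the third absolute central moments of the $w_qg_q(\theta_q)$ under $\pr_s$. Lemma \ref{Single}(b),(c) and \eqref{Weights} give
\[
s^2\sigma^2\asymp\B(s),\qquad s^3\rho\ll\B(s).
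\]
In particular $\sigma^2/(4\rho)>c_3s$ for a constant $0<c_3<1$. For sums of independent centred random variables one has the standard inequality
\[
\big|\phi(t)-e^{-\sigma^2t^2/2}\big|\leq16\rho|t|^3e^{-\sigma^2t^2/3}\qquad\big(|t|<\sigma^2/(4\rho)\big);
\]
see \cite[Chapter V, Lemma 1]{Pe}. It is stated there for finite sums, and extends to our series by passing to the limit. Hence
\[
\int_{|t|\leq c_3s}\big|\phi(t)-e^{-\sigma^2t^2/2}\big|\,dt\ll\frac\rho{\sigma^4}\ll\frac s{\B(s)}.
\]
By \eqref{Decay}, the integrals of $|\phi(t)|$ and $e^{-\sigma^2t^2/2}$ over $|t|>c_3s$ are $O(se^{-c_4\B(s)})$ for some $c_4>0$. Since $s/\B(s)\asymp\sigma^{-1}\B(s)^{-1/2}$, Fourier inversion completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Saddle}]
The function $K'$ is strictly increasing, vanishes at $0$, and tends to infinity. So $K'(s)=V$ has a unique solution $s=s(V)$. Proposition \ref{Cumulant} gives $\log s\sim3\log V$, and then
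\begin{equation}\label{sV}
s\sim\Big(\frac{3V}{4A}\Big)^3(3\log V)^{-3\beta},\qquad\B(s)\asymp V^4(\log V)^{-3\beta}.
\end{equation}
By the definition of $\pr_s$,
\[
f(V)=e^{K(s)-sV}f_s(V),\qquad\Phi(V)=e^{K(s)-sV}\int_0^\infty e^{-sy}f_s(V+y)\,dy.
\]
We insert Proposition \ref{Local} in both formulas, and note that
\[
\int_0^\infty e^{-sy-y^2/2\sigma^2}dy=\frac1s\Big(1+O\Big(\frac1{s^2\sigma^2}\Big)\Big)=\frac1s\Big(1+O\Big(\frac1{\B(s)}\Big)\Big).
\]
This gives the two asymptotic formulas with relative error $O(\B(s)^{-1/2})$, which is the stated error by \eqref{sV}.
\end{proof}

\begin{proof}[Deduction of Theorem \ref{Constant}]
By Proposition \ref{Cumulant} we have $K(s)\sim\frac34sV$. Therefore, by \eqref{sV},
\[
sV-K(s)\sim\frac{sV}4\sim\frac14\Big(\frac{3^{1-\beta}}{4A}\Big)^3V^4(\log V)^{-3\beta}.
\]
Substituting the value of $A$ shows that the constant here is the $\kappa$ of \eqref{Kappa}. The remaining factors in Theorem \ref{Saddle} are $V^{O(1)}$, by Proposition \ref{Local}.
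\end{proof}

\section{From moments to tails: Proof of Theorem \ref{Finite}}

We retain the parameters \eqref{LN}, and observe that
\begin{equation}\label{Scale}
V_X^4(\log V_X)^{-3\beta}\asymp L\asymp\B(L/V_X).
\end{equation}
We first remove the truncation on the random side of Lemma \ref{Moments}.

\begin{lem}\label{Shifted}
There is a constant $C_1\geq1$ such that, for $|W|\leq V_X$ and integers $0\leq k\leq L$, we have $\ex(\F-W)^L\leq(C_1V_X)^L$ and
\[
\ex_X(F_N-W)^k=\ex(\F-W)^k+O\big(e^{-4L}(C_1V_X)^k\big).
\]
\end{lem}

\begin{proof}
Let $u=L/V_X$, and let $Z$ be $\F$ or $\F_N$. By Lemma \ref{Single}(a), \eqref{Weights} and \eqref{Scale}, we have $\ex e^{\pm uZ}\leq e^{O(L)}$. Since $y^{2L}\leq(2L/u)^{2L}e^{u|y|}$ for all real $y$, the $L^{2L}$-norm of $Z$ is $O(V_X)$. We may therefore choose $C_1$ so that the $L^{2L}$-norm of $|\F-W|+|\F_N-W|$ is at most $C_1V_X$, which gives the first claim.

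The case $k=0$ is trivial. For $k\geq1$, the Cauchy--Schwarz inequality and Lemma \ref{Moments} yield
\[
\big|\ex(\F-W)^k-\ex(\F_N-W)^k\big|\ll kN^{-1/6}(C_1V_X)^{k-1}\ll e^{-4L}(C_1V_X)^k.
\]
By Lemma \ref{Moments} and the binomial theorem, $\ex_X(F_N-W)^k$ and $\ex(\F_N-W)^k$ differ by $O(X^{-1/3}(1+V_X)^k)$, which is acceptable if $C_1\geq2$.
\end{proof}

Next we approximate the indicator function of a half-line, with an error that is small relative to the weight $e^{sy}$. The first part of the next lemma is of the type constructed by Beurling and Selberg; see \cite{Va}.

\begin{lem}\label{Sandwich}
Let $0<s\leq T$ and $h(y)=e^{-sy}\one_{y>0}$. There are continuous real functions $h_\pm$ with
\[
h_-\leq h\leq h_+,\qquad\int_{\mathbb R}(h_+-h_-)\ll\frac1T.
\]
Moreover, putting $G_\pm(y)=e^{sy}h_\pm(y)$, there are real polynomials $\Pi_\pm$ of degree at most $L$ whose $k$th coefficients are
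\begin{equation}\label{Coeff}
O\Big(\frac{(2T)^k}{k!}+\one_{k=L}\Big(\frac{7T}L\Big)^L\Big),
\end{equation}
and which satisfy, for all real $y$,
\[
G_-(y)-C_2\Big(\frac{7Ty}L\Big)^L\leq\Pi_-(y)\leq\one_{y>0}\leq\Pi_+(y)\leq G_+(y)+C_2\Big(\frac{7Ty}L\Big)^L.
\]
Here $C_2$ and the implied constants are absolute.
\end{lem}

\begin{proof}
Let $\lambda(y)$ be the multiple of $(\sin(y/4)/y)^4$ with integral $1$, and put
\[
\omega(y)=\Big(\frac{\sin(y/2)}y\Big)^2+\Big(\frac{\cos(y/2)}{y-\pi}\Big)^2\asymp(1+|y|)^{-2}.
\]
Both functions have Fourier transform supported in $[-1,1]$. Let $h_0$ be the convolution of $h$ with $T\lambda(T\,\cdot)$. The function $h$ has total variation $2$, and
\[
|h(y)-h_0(y)|\leq\int\Big(\int_{|t|\geq T|y-v|}\lambda(t)\,dt\Big)|dh(v)|\leq C\int\omega(T(y-v))\,|dh(v)|
\]
for an absolute constant $C$. We take
\[
h_\pm(y)=h_0(y)\pm C\int\omega(T(y-v))\,|dh(v)|,
\]
which proves the first assertion. In particular $G_-(y)\leq\one_{y>0}\leq G_+(y)$.

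The functions $h_\pm$ are $O(1)$ on $\mathbb R$ and are entire of exponential type at most $T$. Bernstein's inequality gives $h_\pm^{(k)}(0)\ll T^k$, and hence $G_\pm^{(k)}(0)\ll(2T)^k$. Let $P_\pm$ be the Taylor polynomial of $G_\pm$ at $0$ of degree $L-1$, and put $R(y)=(7Ty/L)^L$. This is non-negative because $L$ is even. If $4T|y|\leq L$, then
\[
|G_\pm(y)-P_\pm(y)|\ll\sum_{k\geq L}\frac{(2T|y|)^k}{k!}\leq2\Big(\frac{2eT|y|}L\Big)^L\leq2R(y).
\]
If $4T|y|>L$, then, since $4\sqrt e<7$,
\[
1+|P_\pm(y)|\ll\Big(\frac{4T|y|}L\Big)^L\sum_{k<L}\frac{(L/2)^k}{k!}\leq R(y).
\]
Let $C_3$ be an absolute constant that is admissible in both bounds, and set $\Pi_\pm=P_\pm\pm C_3R$ and $C_2=2C_3$. In the first range the required inequalities follow from $G_-\leq\one_{y>0}\leq G_+$. In the second range we have
\[
1\leq\Pi_+\leq C_2R\qquad\text{and}\qquad1-C_2R\leq\Pi_-\leq0,
\]
and they follow from $G_+\geq0$ and $G_-\leq1$.
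\end{proof}

\begin{proof}[Proof of Theorem \ref{Finite}]
Fix $V_0\geq3$ so large that $s(V_0)\geq3$ and the relative error in Theorem \ref{Saddle} is at most $\frac12$ for $V\geq V_0$. Put
\[
s=s(\max(V,V_0)),\qquad T=\frac L{20C_1V_X}.
\]
By \eqref{sV} and \eqref{Scale},
\begin{equation}\label{Ratio}
\frac sT\asymp\frac{(V+2)^3}{(\log(V+2))^{3\beta}}\cdot\frac{V_X}{\log_2X}\ll c_0^3
\end{equation}
for $0\leq V\leq c_0V_X$ and large $X$, with implied constants independent of $c_0$. We choose $c_0\leq\frac12$ so small that $s\leq T$. By Theorem \ref{Constant} and \eqref{Scale} we may also arrange that $\Phi(V)\geq e^{-L/2}$ in this range. We claim that
\begin{equation}\label{Tilt}
e^{K(s)-sV}\sup f_s\ll s\,\Phi(V).
\end{equation}
For $V\geq V_0$ this follows from Proposition \ref{Local} and Theorem \ref{Saddle}, and for $0\leq V\leq V_0$ both sides are $\asymp1$.

Let $W=V\pm e^{-L}$, with either sign, and apply Lemma \ref{Sandwich}. It gives
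\[
\ex_X\Pi_-(F_N-W)\leq\pr_X(F_N>W)\leq\ex_X\Pi_+(F_N-W).
\]
By Lemma \ref{Shifted} and \eqref{Coeff}, replacing $F_N$ by $\F$ changes the outer terms by
\[
\ll e^{-4L}\Big(e^{2TC_1V_X}+(7TC_1V_X/L)^L\Big)\ll e^{-L}.
\]
The same lemma gives $\ex(7T(\F-W)/L)^L\leq(7/20)^L\leq e^{-L}$. Using the outer inequalities of Lemma \ref{Sandwich}, we obtain
\begin{equation}\label{Trap}
\ex\,G_-(\F-W)-O(e^{-L})\leq\pr_X(F_N>W)\leq\ex\,G_+(\F-W)+O(e^{-L}).
\end{equation}

We now change measure. Since $\Phi(W)=e^{K(s)-sW}\ex_sh(\F-W)$ and $s|W-V|\leq1$,
\begin{align*}
\big|\ex\,G_\pm(\F-W)-\Phi(W)\big|&=e^{K(s)-sW}\big|\ex_s(h_\pm-h)(\F-W)\big|\\
&\ll\frac{e^{K(s)-sV}\sup f_s}T\ll\frac sT\,\Phi(V),
\end{align*}
by \eqref{Tilt}. As $f=f_0$ is bounded, we also have $\Phi(W)=\Phi(V)+O(e^{-L})$. So \eqref{Trap} becomes
\begin{equation}\label{Nearly}
\pr_X\big(F_N>V\pm e^{-L}\big)=\Phi(V)\big(1+O(s/T)\big)+O(e^{-L}).
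\end{equation}

By Lemma \ref{Moments} and Chebyshev's inequality, $|F-F_N|\leq e^{-L}$ outside a set of $\pr_X$-measure $O(e^{2L}N^{-1/3})=O(e^{-8L})$. Up to this error, $\Phi_X(V)$ lies between the two probabilities in \eqref{Nearly}. Finally $e^{-L}\leq e^{-L/2}\Phi(V)\ll\Phi(V)s/T$, and therefore
\[
\Phi_X(V)=\Phi(V)\big(1+O(s/T)\big),
\]
with an implied constant independent of $c_0$. By \eqref{Ratio} this is the stated formula, and the last factor lies in $[\frac12,2]$ once $c_0$ is small enough.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BR} R. Balasubramanian and K. Ramachandra, \emph{On the number of integers $n$ such that $nd(n)\leq x$}, Acta Arith. 49 (1988), 313--322.

\bibitem{BCDL} P. M. Bleher, Z. Cheng, F. J. Dyson and J. L. Lebowitz, \emph{Distribution of the error term for the number of lattice points inside a shifted circle}, Comm. Math. Phys. 154 (1993), 433--469.

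\bibitem{GL} A. Granville and Y. Lamzouri, \emph{Large deviations of sums of random variables}, Lith. Math. J. 61 (2021), 345--372.

\bibitem{GS} A. Granville and K. Soundararajan, \emph{The distribution of values of $L(1,\chi_d)$}, Geom. Funct. Anal. 13 (2003), 992--1028.

\bibitem{HB} D. R. Heath-Brown, \emph{The distribution and moments of the error term in the Dirichlet divisor problem}, Acta Arith. 60 (1992), 389--415.

\bibitem{Iv} A. Ivi\'c, \emph{The Riemann zeta-function}, Wiley, New York, 1985.

\bibitem{Ju} M. Jutila, \emph{Lectures on a method in the theory of exponential sums}, Tata Institute of Fundamental Research, Bombay, 1987.

\bibitem{KNW} D. M. Kane, J. Nelson and D. P. Woodruff, \emph{On the exact space complexity of sketching and streaming small norms}, Proc. 21st ACM--SIAM Symposium on Discrete Algorithms (2010), 1161--1178.

\bibitem{La1} Y. Lamzouri, \emph{On the distribution of the error terms in the divisor and circle problems}, Int. Math. Res. Not. IMRN (2025).

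\bibitem{La2} Y. Lamzouri, \emph{Sharp omega results for the divisor and circle problems}, arXiv:2605.21476.

\bibitem{Lau} Y.-K. Lau, \emph{On the tails of the limiting distribution function of the error term in the Dirichlet divisor problem}, Acta Arith. 100 (2001), 329--337.

\bibitem{Pe} V. V. Petrov, \emph{Sums of independent random variables}, Springer, Berlin, 1975.

\bibitem{Te} G. Tenenbaum, \emph{Introduction to analytic and probabilistic number theory}, 3rd ed., Amer. Math. Soc., Providence, 2015.

\bibitem{Th} J. Thorner, \emph{Effective forms of the Sato--Tate conjecture}, Res. Math. Sci. 8 (2021), Paper No. 4.

\bibitem{Va} J. D. Vaaler, \emph{Some extremal functions in Fourier analysis}, Bull. Amer. Math. Soc. 12 (1985), 183--216.

\bibitem{Wi} E. Wirsing, \emph{Das asymptotische Verhalten von Summen \"uber multiplikative Funktionen}, Math. Ann. 143 (1961), 75--102.

\end{thebibliography}

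\end{document}
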